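\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\Large\bf Non-associative Verlinde algebras and orbifolds of vertex operator algebras of affine type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract} We show that the Verlinde algebra of a vertex operator algebra need not be associative, even when there are only finitely many irreducible modules, all modules are completely reducible and all fusion rules are finite. This answers a question recorded by H. Li. For a two-parameter family of examples, the Verlinde algebra is determined explicitly as a truncation of Clebsch--Gordan rules for $GL_2$. We also prove that a simple vertex operator algebra of affine type is integrable if and only if all of its cyclic inner orbifolds have associative fusion rules.

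\section{Introduction}

A vertex operator algebra is usually regarded as solved once its irreducible modules and its fusion rules are known. These data are collected in the Verlinde algebra, whose basis is indexed by the irreducible modules and whose structure constants are the fusion rules. In [Li2], while generalizing the extended algebras of Feigin and Miwa [FM], Li considered this algebra for an arbitrary quasi-rational vertex operator algebra. He noted that it is commutative, and he recorded its associativity as an unsolved problem ([Li2], Section 2.2).

The known positive results rest on cofiniteness. Huang derived associativity from a convergence and extension property [Hu1], verified this property for rational $C_2$-cofinite algebras [Hu2], and recently treated $C_1$-cofinite modules in general [Hu3]. If modules are not completely reducible, fusion rules see only the top of a tensor product, and failures of associativity can be read off from known formulas (Remark \ref{rtriplet}). The substance of the problem thus lies with algebras that are rational in the sense of Huang and Lepowsky [HL]: there are finitely many irreducible modules, every module is completely reducible, and the fusion rules are finite. In this setting tensor products of modules exist, and associativity of the Verlinde algebra is necessary for them to form a tensor category.

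In this paper we show that the answer is negative in this setting. For integers $p\ge2$ and $m\ge1$ with $m(p-1)$ even, we study a simple self-dual vertex operator algebra $V_{p,m}$ of CFT type. We prove that it is rational in the sense of [HL], and we compute its Verlinde algebra (Theorem \ref{tmain}). Except in two cases, this algebra has basis elements $x,y$ with
$$x\cdot x=0,\qquad x\cdot y=1.$$
So it is not associative, and it has no nonzero associative quotient. In particular there are no multiplicative quantum dimensions and no Verlinde formula. The examples include $\Z/2\Z$-orbifolds of $L_{sl(2)}(-1/2,0)$ and $L_{sl(2)}(-4/3,0)$, and a subregular $W$-algebra of $sl(4)$ with six irreducible modules.

We also show that the failure is systematic. A weight one current that acts nontrivially on the associated variety forces the fusion rules of all sufficiently large cyclic orbifolds to be non-associative (Theorem \ref{tobstruction}). This gives a partial converse to Huang's theorem (Corollary \ref{cconverse}). For algebras of affine type it gives an exact criterion: associativity holds for all cyclic inner orbifolds of $L_\fg(k,0)$ if and only if $k$ is a nonnegative integer (Theorem \ref{taffine}).

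Our main tools come from earlier work. The obstruction uses the operators $\Delta(\alpha,z)$ of [Li1], on which the extensions in [Li2] are based. It is familiar from [G] that fusion at fractional level produces modules whose weights are not bounded below. The algebras $V_{p,m}$ are orbifolds of the algebras $\mathcal B_p$ of [CRW]. Tensor products of weight modules for $\mathcal B_p$, which in general are not ordinary modules, were predicted in [ACKR] (see also [FR]). They were established by Creutzig, McRae and Yang [CMY4] for $\mathcal B_p$ and for the cyclic orbifolds of $\mathcal B_2$. Section 4 depends essentially on their theory of singlet modules. What we add there is the determination of the category of ordinary modules, including its semisimplicity, and the consequences for the Verlinde algebra.

One case of the problem is not settled here. Our examples are not rational in the stronger sense of [DLM], which concerns all admissible modules. Algebras that are rational in that sense are conjectured to be $C_2$-cofinite. This was recently proved for simple, finitely strongly generated algebras of CFT type [Z], and their Verlinde algebras are therefore associative. We prove neither that conjecture nor associativity for such algebras without finite strong generation.

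This paper is organized as follows. In Section 2 we recall Verlinde algebras and the operators $\Delta(\alpha,z)$. In Section 3 we derive the obstruction and apply it to algebras of affine type. In Section 4 we classify the irreducible $V_{p,m}$-modules, prove complete reducibility and compute the fusion rules.

\section{Verlinde algebras and simple currents}

\subsection{Verlinde algebras}

We follow the terminology of [FHL] and [LL]. A {\em module} is an ordinary module: $L(0)$ acts semisimply with finite-dimensional eigenspaces, and the weights in each coset of $\Z$ are bounded below. For a {\em weak module} no grading is assumed. A vertex operator algebra $V$ is {\em of CFT type} if $V_{(0)}=\C{\bf 1}$ and $V_{(n)}=0$ for $n<0$.

Let $\Irr(V)$ be the set of equivalence classes of irreducible $V$-modules. Let $N_{W_1W_2}^{W_3}$ be the dimension of the space of intertwining operators of type $\binom{W_3}{W_1\,W_2}$. The algebra $V$ is {\em quasi-rational} if these numbers are finite for irreducible modules and if, for fixed $W_1,W_2$, only finitely many of them are nonzero. In that case the {\em Verlinde algebra} $\cA(V)$ has basis $\Irr(V)$ and product
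$$[W_1]\cdot[W_2]=\sum_{[X]\in\Irr(V)}N_{W_1W_2}^{X}[X].$$

\begin{de}{\em
The fusion rules of $V$ are {\em associative} if
\begin{equation}\label{eassoc}
\sum_{[X]\in\Irr(V)}N_{W_1W_2}^{X}N_{XW_3}^{W_4}
=\sum_{[X]\in\Irr(V)}N_{W_2W_3}^{X}N_{W_1X}^{W_4}
\end{equation}
for all irreducible modules $W_1,\dots,W_4$. The sums are taken in $\{0,1,\dots,\infty\}$, with $0\cdot\infty=0$.}
\end{de}

For quasi-rational $V$ this says exactly that $\cA(V)$ is associative.

We shall use two standard facts about a weak module $W$ ([LL], Section 4.5). The submodule generated by a subspace $X$ is spanned by the vectors $v_nw$ with $v\in V$, $n\in\Z$, $w\in X$. If $V$ is simple, then $Y(v,z)w\ne0$ for all nonzero $v\in V$ and $w\in W$.

\subsection{The operators $\Delta(\alpha,z)$}

Let $\alpha\in V_{(1)}$ satisfy
\begin{equation}\label{ealpha}
L(n)\alpha=\delta_{n,0}\alpha,\qquad \alpha(n)\alpha=\delta_{n,1}\gamma{\bf 1}\qquad(n\ge0)
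\end{equation}
for some $\gamma\in\C$, and let $\alpha(0)$ act semisimply on $V$ with integral eigenvalues. Set
$$\Delta(\alpha,z)=z^{\alpha(0)}\exp\Big(\sum_{n\ge1}\frac{\alpha(n)}{-n}(-z)^{-n}\Big).$$
We need the following results of Li ([Li1]; see [Li2], Section 2.2).

For a weak module $W$, the pair $W^{(\alpha)}=(W,Y(\Delta(\alpha,z)\cdot,z))$ is a weak module. The functor $W\mapsto W^{(\alpha)}$ is invertible, and $(W^{(\alpha)})^{(n\alpha)}=W^{((n+1)\alpha)}$ for $n\in\Z$. The degree operator on $W^{(\alpha)}$ is
\begin{equation}\label{eweight}
L(0)+\alpha(0)+\gamma/2.
\end{equation}
Let $W_1$ be an irreducible module, so that $\alpha(0)$ is semisimple on $W_1$. If $I$ is an intertwining operator of type $\binom{W_3}{W_1\,W_2}$, then $I(\Delta(\alpha,z)\cdot,z)$ is one of type $\binom{W_3^{(\alpha)}}{W_1\,W_2^{(\alpha)}}$. This is a formal identity which uses no grading on $W_2$ or $W_3$.

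The next lemma is the argument by which $V^{(\alpha)}$ is shown to be a simple current in [Li1]. We repeat it because here $W^{(\alpha)}$ may be only a weak module.

\begin{lem}\label{ldelta}
Let $W$ be an irreducible module and $X$ a weak module. The space of intertwining operators of type $\binom{X}{W\,V^{(\alpha)}}$ is isomorphic to $\Hom_V(W^{(\alpha)},X)$.
\end{lem}

\pf The operators $\Delta(\pm\alpha,z)$ identify this space with the space of intertwining operators $I$ of type $\binom{X^{(-\alpha)}}{W\,V}$. Since $L(-1){\bf 1}=0$, we have
$$\frac{d}{dz}I(w,z){\bf 1}=L(-1)I(w,z){\bf 1}.$$
By lower truncation, $I(w,z){\bf 1}=e^{zL(-1)}\phi(w)$ for a linear map $\phi:W\to X^{(-\alpha)}$. The iterate formula, applied to ${\bf 1}$ and evaluated at $z=0$, shows that $\phi$ is a $V$-homomorphism. The commutator formula shows that $\phi$ determines $I$.

Conversely, a homomorphism $\phi$ gives the intertwining operator $I(w,z)v=e^{zL(-1)}Y(v,-z)\phi(w)$. Finally, $\Hom_V(W,X^{(-\alpha)})=\Hom_V(W^{(\alpha)},X)$. \qed

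\section{An obstruction to associativity}

\subsection{Cyclic orbifolds by inner automorphisms}

In the construction of simple currents recalled in [Li2], it is assumed that $W^{(\alpha)}$ is a module for every irreducible module $W$. Associativity forces this hypothesis.

\begin{prop}\label{pforce}
Let $V$ be a simple vertex operator algebra with associative fusion rules, and let $\alpha$ be as in Section 2.2. If $V^{(\alpha)}$ and $V^{(-\alpha)}$ are modules, then $W^{(\alpha)}$ is a module for every irreducible module $W$. In particular, $V^{(n\alpha)}$ is a module for every $n\ge0$.
\end{prop}

\pf Take $(W_1,W_2,W_3,W_4)=(W,V^{(\alpha)},V^{(-\alpha)},W)$ in (\ref{eassoc}). By Lemma \ref{ldelta}, $N_{V^{(\alpha)}V^{(-\alpha)}}^X$ equals $1$ for $X\simeq V$ and $0$ otherwise. So the right-hand side is $N_{WV}^W=1$.

Hence $N_{WV^{(\alpha)}}^X\ne0$ for some irreducible module $X$. By Lemma \ref{ldelta} there is a nonzero homomorphism $W^{(\alpha)}\to X$. It is an isomorphism, because $W^{(\alpha)}$ is an irreducible weak module. \qed

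For the rest of this subsection, $U$ is a simple, finitely strongly generated vertex operator algebra of CFT type. We fix $h\in U_{(1)}$ satisfying (\ref{ealpha}), with $h(0)$ semisimple on $U$ with integral eigenvalues. We call these eigenvalues {\em charges}.

Choose strong generators of positive weight which are eigenvectors of $L(0)$ and $h(0)$. Let $C$ be the largest value of $|\mbox{charge}|/\mbox{weight}$ among them. Then every charge $j$ occurring in $U_{(n)}$ satisfies
\begin{equation}\label{ebound}
|j|\le Cn.
\end{equation}
For $m\ge1$ let $U^{[m]}$ be the fixed-point subalgebra of $e^{2\pi ih(0)/m}$. It is simple by [DM].

\begin{thm}\label{tobstruction}
Suppose that there is a vector $u\in U$, homogeneous of weight $d$ and of charge $j\ne0$, such that $(u_{-1})^r{\bf 1}\ne0$ for all $r\ge0$. Then for every integer $m>C$ the fusion rules of $U^{[m]}$ are not associative.
\end{thm}

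\pf Replacing $h$ by $-h$ if necessary, we may assume $j<0$. Set $V=U^{[m]}$ and $\alpha=h/m\in V$. Then $\alpha(0)$ has integral eigenvalues on $V$.

By (\ref{eweight}) and (\ref{ebound}), the weights of the vectors of $V_{(n)}$ in $V^{(\pm\alpha)}$ exceed a fixed constant by at least $(1-C/m)n$. Hence $V^{(\alpha)}$ and $V^{(-\alpha)}$ are modules.

On the other hand, the nonzero vectors $(u_{-1})^{mr}{\bf 1}$ lie in $V$. Their weights in $V^{(n\alpha)}$ are $r(md+nj)$ plus a constant independent of $r$. For $n>md/|j|$ these weights are not bounded below, so $V^{(n\alpha)}$ is not a module. Now apply Proposition \ref{pforce}. \qed

Let $R_U=U/C_2(U)$, a finitely generated commutative algebra with product induced by $u_{-1}v$. Let $I_h$ be the ideal generated by the elements of nonzero charge. The spectrum of $R_U/I_h$ is the fixed locus of the $\C^\times$-action defined by $h(0)$ on the associated variety of $U$.

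\begin{coro}\label{cconverse}
If the fusion rules of $U^{[m]}$ are associative for some $m>C$, then $I_h$ is nilpotent. If in addition $\dim R_U/I_h<\infty$, then $U$ is $C_2$-cofinite.
\end{coro}

\pf By Theorem \ref{tobstruction}, every homogeneous element of nonzero charge is nilpotent in $R_U$. Since $R_U$ is noetherian, $I_h$ is nilpotent. Each $I_h^r/I_h^{r+1}$ is a finitely generated $R_U/I_h$-module, which gives the second assertion. \qed

\subsection{Vertex operator algebras of affine type}

Let $\fg$ be a finite-dimensional simple Lie algebra with highest root $\theta$ and dual Coxeter number $h^\vee$. Normalize the invariant form by $\langle\theta,\theta\rangle=2$. For $k\ne-h^\vee$, let $L_\fg(k,0)$ be the simple vertex operator algebra of level $k$.

\begin{thm}\label{taffine}
For $k\in\C$ with $k\ne-h^\vee$, the following are equivalent.

(1) $k$ is a nonnegative integer.

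(2) The fusion rules of $L_\fg(k,0)^\sigma$ are associative for every inner automorphism $\sigma$ of finite order.

(3) The fusion rules of $L_\fg(k,0)^\sigma$ are associative for $\sigma=e^{\pi i\theta^\vee(0)/2}$.
\end{thm}

\pf Assume (1). Then $L_\fg(k,0)$ is simple, self-dual, of CFT type and regular [DLM]. By [CM], its fixed-point subalgebra under an automorphism of finite order has the same properties. So (2) follows from [Hu2]. Clearly (2) implies (3).

Suppose that (1) fails. Let $e_\theta,\theta^\vee,f_\theta$ be the $sl(2)$-triple of $\theta$, and take $h=\theta^\vee$. The algebra $U=L_\fg(k,0)$ is strongly generated by $\fg$, so $C=2$. We have
$$f_\theta(1)^re_\theta(-1)^r{\bf 1}=r!\,k(k-1)\cdots(k-r+1){\bf 1}\ne0\qquad(r\ge0).$$
Thus Theorem \ref{tobstruction} applies with $u=e_\theta$ and $m=4$, and (3) fails. \qed

Theorem \ref{taffine} does not assert that the orbifolds in (3) are quasi-rational or that their modules are completely reducible. In the next section we prove both properties for a family of algebras which contains two of these orbifolds.

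\section{The extended vertex operator algebras $V_{p,m}$}

\subsection{Modules for the singlet algebra}

Fix $p\ge2$. Let $\cM$ be the singlet vertex operator algebra of central charge $c=1-6(p-1)^2/p$. Let $\cO$ be the category of grading-restricted generalized $\cM$-modules of finite length; on these, $L(0)$ need not be semisimple. Set
$$w(\nu)=\frac{\nu^2-(p-1)^2}{4p}.$$
The following proposition collects results of [A], [CMY1] (Theorem 5.2.1) and [CMY2] (Theorems 1.1--1.4). Our $S_{j,s}$ and $P_{j,s}$ are their $\cM_{j+1,s}$ and $\mathcal P_{j+1,s}$. Our $F_\nu$ is their Fock module $\mathcal F_\lambda$ with $\lambda=(p-1-\nu)/\sqrt{2p}$.

\begin{prop}\label{psinglet}
(1) The irreducible $\cM$-modules are $S_{j,s}$, for $j\in\Z$ and $1\le s\le p-1$, and $F_\nu$, for $\nu\in(\C\setminus\Z)\cup p\Z$. Their lowest weight spaces are one-dimensional, of weights $w(p|j|+p-s)$ and $w(\nu)$, respectively. We have $S_{0,1}=\cM$ and $S_{j,s}'\simeq S_{-j,s}$. Each $S_{j,s}$ is completely reducible over the Virasoro algebra.

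(2) $\cO$ is a rigid vertex tensor category with twist $e^{2\pi iL(0)}$.

(3) Let $\cO^T\subset\cO$ consist of the objects having semisimple monodromy with $S_{1,1}$. In $\cO^T$, the module $S_{j,s}$ has a projective cover $P_{j,s}$ with Loewy layers
$$S_{j,s},\qquad S_{j-1,p-s}\oplus S_{j+1,p-s},\qquad S_{j,s}.$$

(4) We have $S_{j,1}\boxtimes F_\nu\simeq F_{\nu+pj}$. With $P_{j,p}=F_{pj}$, we also have
\begin{equation}\label{esinglet}
S_{j,s}\boxtimes S_{j',s'}\simeq
\bigoplus_{\ell=|s-s'|+1}^{\min(s+s'-1,\,2p-1-s-s')}S_{j+j',\ell}\ \oplus
\bigoplus_{\ell=2p+1-s-s'}^{p}P_{j+j',\ell},
\end{equation}
where both sums run over those $\ell$ for which $\ell+s+s'$ is odd.
\end{prop}

We need to control extensions in all of $\cO$, and not only in $\cO^T$.

\begin{lem}\label{lext}
An exact sequence $0\to S_{j',s'}\to E\to S_{j,s}\to0$ in $\cO$ splits unless $(j',s')=(j\pm1,p-s)$.
\end{lem}

\pf We first show that $L(0)$ is semisimple on any self-extension $E$ of $S=S_{j,s}$. Suppose not. The nilpotent part $\epsilon$ of $L(0)$ is an $\cM$-endomorphism of $E$ with $\epsilon^2=0$ and $\epsilon E\simeq E/\epsilon E\simeq S$. Put $r=|j|+1$, $t_0=w(pr-s)$ and $n=rs$. Choose $e\in E\setminus\epsilon E$ of generalized weight $t_0$. It is annihilated by $L(i)$ for $i>0$, and $L(0)e=(t_0+\epsilon)e$.

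Let $G_t$ be the Shapovalov form in degree $n$ of the Virasoro Verma module with central charge $c$ and lowest weight $t$. By the Kac determinant formula [KR], up to a nonzero constant,
$$\det G_t=\prod_{r',s'\ge1,\ r's'\le n}\big(t-w(pr'-s')\big)^{\pi(n-r's')},$$
where $\pi$ is the partition function. The equation $w(pr'-s')=t_0$ has two kinds of solutions.
\begin{itemize}
\item $(r',s')=(r+i,s+pi)$. Here $i\ge0$, because $s<p$.
\item $s'=p(r+r')-s$. Here $r's'\ge p(r+1)-s>rs$.
\end{itemize}
So only $(r',s')=(r,s)$ contributes, and $\det G_t$ has a simple zero at $t_0$.

It follows that the radical of $G_{t_0}$ is spanned by one element $A$, a polynomial of degree $n$ in the $L(-i)$, and that $\kappa=\frac{d}{dt}G_t(A,A)|_{t=t_0}$ is nonzero. Writing $A^\dagger$ for the adjoint under $L(i)^\dagger=L(-i)$, we get
\begin{equation}\label{ekappa}
A^\dagger Ae=\kappa\epsilon e\ne0.
\end{equation}

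The lowest weight vectors of $S$ and $S'$ generate irreducible Virasoro modules, so $A$ annihilates both. The statement for $S$ gives $Ae\in\epsilon E$. The statement for $S'$ says that $A^\dagger$ is zero on $S_{(t_0+n)}$. Since $\epsilon E\simeq S$, we obtain $A^\dagger Ae=0$. This contradicts (\ref{ekappa}).

Now let $E$ be a non-split extension as in the lemma. By (\ref{esinglet}), $S_{1,1}$ is invertible, so $S_{1,1}\boxtimes E$ is a non-split extension of $S_{j+1,s}$ by $S_{j'+1,s'}$. We claim that the monodromy on it is a scalar. If $(j',s')\ne(j,s)$, all of its endomorphisms are scalars. If $(j',s')=(j,s)$, the twists on $E$ and on $S_{1,1}\boxtimes E$ are scalars by the first part of the proof, and the balancing equation gives the claim.

Thus $E$ lies in $\cO^T$. It is therefore a quotient of $P_{j,s}$ of length two, and Proposition \ref{psinglet}(3) gives $(j',s')=(j\pm1,p-s)$. \qed

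\subsection{The algebras and their irreducible modules}

Let $M(1,0)$ be the Heisenberg vertex operator algebra generated by $h$, with $h(1)h=-\frac p2{\bf 1}$. For $x\in\C$, let $M(1,x)$ be the irreducible module on which $h(0)=x$. Its lowest weight is $-x^2/p$. Set
$$V^0=M(1,0)\otimes\cM,\qquad J_j=M(1,-jp/2)\otimes S_{j,1}\quad(j\in\Z).$$
The lowest weight of $J_j$ is $|j|(p-1)/2$. By [CRW], $\mathcal B_p=\bigoplus_{j\in\Z}J_j$ is a simple conformal vertex algebra extending $V^0$ and graded by $j$.

\begin{de}{\em
For $m\ge1$ with $m(p-1)$ even, set $V_{p,m}=\bigoplus_{j\in m\Z}J_j$.}
\end{de}

This is a simple vertex operator algebra of CFT type. It is self-dual, because its weight one vectors are primary.

\begin{rem}\label{rexamples}{\em
By [CRW] and [ACGY], $\mathcal B_2$ is the $\beta\gamma$ system,
$$V_{2,2}=L_{sl(2)}(-1/2,0),\qquad V_{3,1}=L_{sl(2)}(-4/3,0),$$
and for odd $p$ the algebra $V_{p,1}$ is the simple subregular $W$-algebra of $sl(p-1)$ at level $-(p-1)^2/p$. The algebras $V_{2,4}$ and $V_{3,2}$ are the orbifolds in Theorem \ref{taffine}(3) for $\fg=sl(2)$ and $k=-1/2,\,-4/3$.}
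\end{rem}

From now on $V=V_{p,m}$. Let $\mathcal C$ be the category of finite direct sums of $V^0$-modules $M(1,x)\otimes X$, with $x\in\C$ and $X$ in $\cO$. It is a vertex tensor category, with
$$(M(1,x)\otimes X)\boxtimes(M(1,x')\otimes X')=M(1,x+x')\otimes(X\boxtimes X').$$
We use the theory of extensions from [CKM] and [CMY3] (Theorems 1.1, 1.3 and 1.4), applied to $\mathcal C$ as in [CMY4]. It gives the following.

\begin{prop}\label{pinduction}
The generalized $V$-modules that are unions of objects of $\mathcal C$ form a vertex tensor category $\mathcal C_V$. For $X$ in $\mathcal C$ set $\mathcal F(X)=\bigoplus_{j\in m\Z}J_j\boxtimes X$.

(1) If $X$ is irreducible and all weights of $\mathcal F(X)$ are congruent modulo $\Z$, then $\mathcal F(X)$ is an object of $\mathcal C_V$.

(2) If $\mathcal F(X)$ and $\mathcal F(X')$ are objects of $\mathcal C_V$, then $\mathcal F(X)\boxtimes_V\mathcal F(X')\simeq\mathcal F(X\boxtimes X')$.

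(3) If $\mathcal F(X)$ and $W$ are objects of $\mathcal C_V$, then $\Hom_V(\mathcal F(X),W)\simeq\Hom_{V^0}(X,W)$.
\end{prop}

In case (1), $\mathcal F(X)$ is irreducible. Indeed, its summands are irreducible $V^0$-modules with distinct $h(0)$-eigenvalues. Since $V$ is simple, the action of $J_j$ on each of them is nonzero.

Let $\Lambda_{p,m}$ be the finite set of pairs $(a,b)$ satisfying
\begin{equation}\label{ebox}
a,b\in\tfrac1m\Z,\qquad a-b\in\Z,\qquad -\tfrac{p-1}2<b\le a<\tfrac{p-1}2.
\end{equation}
To such a pair we attach $x=(a+b)/2$ and $s=a-b+1$. For $\rho\in\Z/m\Z$ set
\begin{equation}\label{emodule}
W(a,b,\rho)=\bigoplus_{j\in\rho}M(1,x-jp/2)\otimes S_{j,s},
\end{equation}
which is $\mathcal F$ applied to any one of its summands. In terms of $x$ and $s$, the two strict inequalities in (\ref{ebox}) say that
\begin{equation}\label{ex}
|x|<(p-s)/2.
\end{equation}

\begin{prop}\label{pirr}
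The $W(a,b,\rho)$, for $(a,b)\in\Lambda_{p,m}$ and $\rho\in\Z/m\Z$, form a complete set of inequivalent irreducible $V$-modules.
\end{prop}

\pf Let $W$ be an irreducible $V$-module. The operator $h(0)$ has an eigenvector in $W$ and is semisimple on $V$, so it is semisimple on $W$. Write $W_y$ for its eigenspaces.

For $0\ne w\in W_y$, the vectors $v_nw$ span $W$, and those lying in $W_y$ come from $v\in V^0$. So $W_y$ is an irreducible $V^0$-module. Hence $W_y=M(1,y)\otimes\Omega$ for an irreducible $\cM$-module $\Omega$, and $W$ lies in $\mathcal C_V$.

Fix a nonzero $X=W_y$. For $j\in m\Z$, the action of $J_j$ is a nonzero intertwining operator from $X$ to $W_{y-jp/2}$. So $W_{y-jp/2}\simeq J_j\boxtimes X$. The weights of $W$ lie in one coset of $\Z$, and Proposition \ref{pinduction} gives $W\simeq\mathcal F(X)$. It remains to find the irreducible $X$ for which the weights of $\mathcal F(X)$ lie in one coset and satisfy the grading restrictions.

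First let $X=M(1,y)\otimes F_\nu$. The lowest weight of $J_j\boxtimes X$ is
$$-\frac{(y-jp/2)^2}{p}+w(\nu+pj)=-\frac{y^2}p+w(\nu)+j\Big(y+\frac\nu2\Big).$$
If these numbers are congruent modulo $\Z$ for $j\in m\Z$, they are either constant or unbounded below. In both cases $\mathcal F(X)$ is not a module.

Next let $X=M(1,x-j_0p/2)\otimes S_{j_0,s}$, with $x\in\C$. Then $\mathcal F(X)$ has the form (\ref{emodule}) with $\rho=j_0+m\Z$. Its $j$-th summand has lowest weight
\begin{equation}\label{elowest}
-\frac{x^2}p+w(p-s)+jx+|j|\,\frac{p-s}2.
\end{equation}
These numbers are congruent modulo $\Z$ for $j\in\rho$ if and only if $m(x+(p-s)/2)\in\Z$. Since $m(p-1)$ is even, this means that $b=x-(s-1)/2$ lies in $\frac1m\Z$. Given this, the grading restrictions hold if and only if (\ref{elowest}) tends to $+\infty$ as $j\to\pm\infty$. That is condition (\ref{ex}), and so we obtain exactly the modules $W(a,b,\rho)$.

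Finally, any one summand $M(1,y)\otimes S_{j,s}$ determines $s$, $\rho=j+m\Z$ and $x=y+jp/2$. So these modules are inequivalent. \qed

\subsection{A complete reducibility theorem}

\begin{thm}\label{treducible}
Every $V_{p,m}$-module is completely reducible.
\end{thm}

\pf Let $\lambda_1,\dots,\lambda_t$ be the lowest weights of the irreducible modules. Every nonzero module has an irreducible subquotient. So a module $E$ has finite length, at most $\sum_i\dim E_{(\lambda_i)}$. It therefore suffices to split each exact sequence of modules
$$0\to W_1\to E\to W_2\to0$$
with $W_i=W(a_i,b_i,\rho_i)$. Let $x_i,s_i$ be the corresponding parameters.

A priori $h(0)$ is only locally finite on $E$. Let $E_y$ be its generalized eigenspace with eigenvalue $y$, and set
$$\Omega_y=\{w\in E_y\mid h(n)w=0\mbox{ for }n>0\}.$$
By the structure of modules for the Heisenberg algebra, $E_y\simeq M(1,0)\otimes\Omega_y$ as vector spaces, and $E\mapsto\Omega_y$ is an exact functor to generalized $\cM$-modules. By (\ref{emodule}), each $W_i$ contributes at most one composition factor to $\Omega_y$. So $\Omega_y$ is an object of $\cO$ of length at most two.

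Suppose that $\Omega_y$ has two composition factors $S_{j_1,s_1}$ and $S_{j_2,s_2}$. Then
$$y=x_1-j_1p/2=x_2-j_2p/2.$$
If $(j_1,s_1)=(j_2\pm1,p-s_2)$, then (\ref{ex}) gives
$$\frac p2=|x_1-x_2|<\frac{p-s_1}2+\frac{p-s_2}2=\frac p2,$$
which is impossible. By Lemma \ref{lext}, every $\Omega_y$ is a completely reducible $\cM$-module. In particular, the degree operator $L^{\cM}(0)$ of $\cM$ is semisimple on $\Omega_y$.

On $\Omega_y$ we have $L(0)=L^{\cM}(0)-h(0)^2/p$, and these operators commute. So $h(0)^2$ is semisimple on $\Omega_y$. If $y\ne0$, it follows that $h(0)=y$ on $E_y$. In that case $E_y=M(1,y)\otimes\Omega_y$ is a completely reducible $V^0$-module.

Choose $y\ne0$ with $(W_2)_y\ne0$, and a $V^0$-submodule $X\subset E_y$ which maps isomorphically onto $(W_2)_y$. Let $E'$ be the $V$-submodule generated by $X$. Then $h(0)$ is semisimple on $E'$, so $E'$ lies in $\mathcal C_V$. By Proposition \ref{pinduction}(3), $E'$ is a quotient of $\mathcal F(X)\simeq W_2$. Hence $E'$ is irreducible. It maps onto $W_2$, so it is a complement to $W_1$. \qed

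\subsection{The Verlinde algebra}

Let $A_{p,m}$ be the algebra with basis $[a,b]$, for $(a,b)\in\Lambda_{p,m}$, and product
\begin{equation}\label{eproduct}
[a,b]\cdot[a',b']=\sum_{i=0}^{\min(a-b,\,a'-b')}[a+a'-i,\ b+b'+i],
\end{equation}
where terms outside $\Lambda_{p,m}$ are omitted. For $m=1$ this is the Clebsch--Gordan rule for $GL_2$, truncated to the highest weights in a box centered at the origin.

\begin{thm}\label{tmain}
Let $p\ge2$ and $m\ge1$, with $m(p-1)$ even.

(1) The algebra $V_{p,m}$ has exactly $m(p-1)(mp-2)/2$ irreducible modules. All of its modules are completely reducible, and all fusion rules among irreducible modules are $0$ or $1$.

(2) The map $[W(a,b,\rho)]\mapsto[a,b]\otimes e^\rho$ is an algebra isomorphism
$$\cA(V_{p,m})\simeq A_{p,m}\otimes\C[\Z/m\Z].$$

(3) $\cA(V_{p,m})$ is associative if and only if $(p,m)=(2,2)$ or $(3,1)$. In every other case, each homomorphism from $\cA(V_{p,m})$ to an associative algebra is zero.
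\end{thm}

\pf The numbers in $\frac1m\Z$ of absolute value less than $(p-1)/2$ fall into $m$ classes modulo $\Z$. One class has $p-2$ elements and the others have $p-1$. Hence
$$|\Lambda_{p,m}|=\binom{p-1}2+(m-1)\binom p2=\frac{(p-1)(mp-2)}2.$$
With Proposition \ref{pirr} and Theorem \ref{treducible}, this proves (1), apart from the assertion on fusion rules. That assertion follows from (2).

For $i=1,2,3$ let $W_i=W(a_i,b_i,\rho_i)$. Choose $j_i\in\rho_i$, and put
$$X_i=M(1,x_i-j_ip/2)\otimes S_{j_i,s_i}.$$
An intertwining operator among modules on which $L(0)$ is semisimple has no logarithmic terms. Thus Proposition \ref{pinduction} gives
$$N_{W_1W_2}^{W_3}=\dim\Hom_V(\mathcal F(X_1\boxtimes X_2),W_3)=\dim\Hom_{V^0}(X_1\boxtimes X_2,W_3).$$

The $V^0$-module $W_3$ is completely reducible, and the top of $P_{j,\ell}$ is $S_{j,\ell}$ for $\ell<p$. The two ranges of summation in (\ref{esinglet}) are disjoint. Together they consist of the $\ell$ of the required parity with
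$$|s_1-s_2|+1\le\ell\le\min(s_1+s_2-1,\,p).$$
Since $s_3<p$, we conclude that $N_{W_1W_2}^{W_3}=1$ if
$$\rho_3=\rho_1+\rho_2,\qquad x_3=x_1+x_2,\qquad s_3=s_1+s_2-1-2i$$
for some integer $i$ with $0\le i\le\min(s_1,s_2)-1$, and that $N_{W_1W_2}^{W_3}=0$ otherwise. The last two equations say that $(a_3,b_3)=(a_1+a_2-i,\ b_1+b_2+i)$. This proves (2).

If $m(p-1)=2$, then $\Lambda_{p,m}=\{(0,0)\}$ and $\cA(V_{p,m})=\C[\Z/m\Z]$. Otherwise $m(p-1)\ge4$. Set $a=(p-1)/2-1/m$, so that $2a\ge(p-1)/2$. For the basis elements $\xi=[W(a,a,0)]$ and $\eta=[W(-a,-a,0)]$, formula (\ref{eproduct}) gives
$$\xi\cdot\xi=0,\qquad\xi\cdot\eta=1.$$
Therefore
$$\xi\cdot(\xi\cdot\eta)-(\xi\cdot\xi)\cdot\eta=\xi.$$
A homomorphism to an associative algebra thus annihilates $\xi$. It then annihilates $1=\xi\cdot\eta$, and so it is zero. \qed

\begin{coro}
For $m(p-1)\ge4$, the vertex operator algebra $V_{p,m}$ is rational in the sense of [HL]. The $P(z)$-tensor product of any two of its modules exists, but these tensor products are not associative, even up to isomorphism of modules.
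\end{coro}

\pf The first assertion is Theorem \ref{tmain}(1). By [HL], the tensor product of irreducible modules $W_1,W_2$ then exists and is isomorphic to $\bigoplus_XN_{W_1W_2}^XX$. Now apply Theorem \ref{tmain}(3). \qed

\begin{rem}{\em
The failure is not confined to products that vanish. The algebra $V_{5,1}$, of central charge $-86/5$, has the six irreducible modules
$$1=[0,0],\quad d=[1,1],\quad d^*=[-1,-1],$$
$$v=[1,0],\quad v^*=[0,-1],\quad g=[1,-1].$$
By (\ref{eproduct}) we have $v\cdot v^*=g\cdot g=1+g$ and $v^*\cdot g=v^*$. Hence
$$(v\cdot v^*)\cdot g=1+2g,\qquad v\cdot(v^*\cdot g)=1+g.$$}
\end{rem}

\begin{rem}{\em
Take $s=1$ and $x=(p-1)/2$ in (\ref{emodule}). By (\ref{elowest}) this gives an irreducible admissible $V_{p,m}$-module with an infinite-dimensional weight space. So $V_{p,m}$ is not rational in the sense of [DLM], in agreement with [Hu2] and [Z].}
\end{rem}

\begin{rem}\label{rtriplet}{\em
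Theorem \ref{tmain} shows that complete reducibility does not give associativity without $C_2$-cofiniteness. Conversely, $C_2$-cofiniteness does not give it without complete reducibility. For the triplet algebra $\mathcal W(3)$, Tsuchiya and Wood [TW] proved
$$X_2^+\boxtimes X_2^+=X_1^+\oplus X_3^+,\qquad X_2^+\boxtimes X_3^+=P_2^+,\qquad X_3^+\boxtimes X_3^+=P_1^+\oplus X_3^+,$$
where $X_1^+$ is the unit and $P_s^+$ is the projective cover of $X_s^+$. Writing $x_s=[X_s^+]$, we get $(x_2x_2)x_3=x_1+2x_3$ and $x_2(x_2x_3)=x_1+x_3$.}
\end{rem}

\end{document}
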